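\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\pa}{\partial}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\n}[2]{\|#1\|_{L^{#2}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks

\title{The Beale--Kato--Majda theorem and a planar theory below the Lipschitz threshold for an inviscid zero-Mach number system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsubsection*{Abstract}
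{\small We study the breakdown of strong solutions to the zero-Mach number system for an inviscid, heat-conducting gas. Density variations may be arbitrarily large, and the conductivity is any smooth positive function of the density.

We prove the Beale--Kato--Majda theorem in every dimension: a finite-energy solution persists as long as its vorticity belongs to $L^1_t(L^\infty)$, or even to $L^1_t(\dot B^0_{\infty,\infty})$. Nothing is assumed on the density or on the pressure. In the plane, although there is no viscosity, it is enough that the velocity itself belongs to $L^4_{t,x}$. Moreover, the planar lifespan is controlled by the $L^{4/3}$ norm of the initial vorticity and the $H^2$ norm of the initial inhomogeneity. This yields local weak solutions with $L^{4/3}$ vorticity, and local existence and uniqueness with bounded vorticity.

The proofs combine a H\"older estimate of Nash type for log-Lipschitz drifts, Littlewood--Paley estimates with loss of regularity, and a modified vorticity whose equation contains no pressure.}

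\medbreak
\noindent\textbf{Keywords.} {\small Zero-Mach number system; Beale--Kato--Majda criterion; Ladyzhenskaya norm; Yudovich solutions; lifespan.}

\medbreak
\noindent\textbf{Mathematics Subject Classification (2020).} {\small Primary: 35Q35. Secondary: 35B44, 35B65, 76B03.}

\section{Introduction}

An inviscid, heat-conducting ideal gas in $\R^d$, $d\ge2$, is governed in the limit of vanishing Mach number by
\begin{equation}\label{eq:ZM}
\left\{\begin{array}{l}
\pa_t\rho+\dv(\rho v)=0,\\
\pa_t(\rho v)+\dv(\rho v\otimes v)+\nabla\Pi=0,\\
\dv(v+\kappa\rho^{-1}\nabla\rho)=0.
\end{array}\right.
\end{equation}
Here $\rho>0$ is the density, $v$ the velocity and $\Pi$ the pressure. The temperature is proportional to $\lambda:=1/\rho$, and the diffusivity $\kappa=\kappa(\rho)$ is smooth and positive on $(0,\infty)$. The limit was justified by Alazard \cite{Al}. The same equations describe an ideal binary mixture obeying Fick's law \cite{BSV}.

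We use the change of unknowns of Fanelli and Liao \cite{FL1}. Define $a=a(\rho)$ and $b=b(\rho)$ by $a'=\kappa$, $b'=-\kappa/\rho$ and $a(1)=b(1)=0$, and put
$$\vr=\rho-1,\qquad u=v-\nabla b,\qquad \pi=\Pi-\pa_ta .$$
Then \eqref{eq:ZM} is equivalent to
\begin{equation}\label{eq:sys}
\left\{\begin{array}{l}
\pa_t\rho+u\cdot\nabla\rho=\dv(\kappa\nabla\rho),\\
\pa_tu+v\cdot\nabla u+\lambda\nabla\pi=h:=\lambda\,(\Delta b\,\nabla a+v\cdot\nabla\nabla a),\\
\dv u=0.
\end{array}\right.
\end{equation}
The fields $u$ and $v$ have the same vorticity $\omega$. It is the matrix $(\pa_iv_j-\pa_jv_i)$, which we identify with $\pa_1v_2-\pa_2v_1$ when $d=2$.

\smallbreak
Classical solutions were first constructed by Beir\~ao da Veiga, Serapioni and Valli \cite{BSV}. Fanelli and Liao \cite{FL1,FL2} proved local well-posedness in Besov spaces embedded in the Lipschitz class. Their continuation criterion, recalled in \eqref{eq:FL} below, requires bounds on five quantities: $u$, $\nabla u$, $\nabla\rho$, $\nabla^2\rho$ and $\nabla\pi$. Their lower bounds for the lifespan involve norms that control the Lipschitz norm of the data.

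Much more is known for constant density, that is, for the Euler equations. The vorticity alone controls breakdown \cite{BKM,KOT}, and planar flows can be constructed without a Lipschitz velocity \cite{Y}. In three dimensions breakdown does occur; see \cite{ABC,Z} for proofs and for the history of this result. For the density-dependent Euler equations ($\kappa\equiv0$), the criteria of \cite{D,DF,F1} need information on the pressure or on the density besides the vorticity, and the Yudovich theory of \cite{F2} is conditional on a geometric bound. Planar singularities for that system are the subject of \cite{CLM,X}.

It is natural to ask whether heat conduction restores the theory of the homogeneous fluid. It does so for the planar Boussinesq system \cite{Ch}, where the source of vorticity is linear in the temperature gradient. For \eqref{eq:ZM} there are three obstacles. The source $\nabla\lambda\wedge\nabla\Pi$ is quadratic in the velocity. The density equation is quasilinear. Finally, the kinetic energy is not conserved, because the pressure does work on the expanding gas.

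\medbreak
We prove that the Beale--Kato--Majda theorem nevertheless holds for \eqref{eq:ZM}, in all dimensions and with no smallness assumption. In the plane we go well below the level of the vorticity: breakdown is controlled by the norm of $v$ in $L^4_{t,x}$, which is Ladyzhenskaya's norm for the Navier--Stokes equations. The planar results rest on the identity
\begin{equation}\label{eq:zeta}
D_t\zeta=v\wedge D_t\nabla\lambda,\qquad\text{where}\quad \zeta:=\rho^{-2}\curl(\rho v),\quad D_t=\pa_t+v\cdot\nabla .
\end{equation}
The curl of the momentum has been used for $\kappa\equiv0$ in \cite{F1,F2}. In that case $D_t\nabla\lambda$ is of the order of $\nabla v$. We show that heat conduction makes it one derivative smoother.

We do not settle whether all smooth planar solutions are global, a question left open in \cite{FL1,FL2}. Our results reduce it to an a priori bound for $\iint|v|^4$, which we do not have.

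\medbreak
Section \ref{s:results} contains the statements and Section \ref{s:tools} the tools. The Beale--Kato--Majda theorem is proved in Section \ref{s:bkm}, and the planar results in Section \ref{s:2d}. The appendix contains the proof of a lemma of Nash type.

\section{Main results}\label{s:results}

We start from the local theory of \cite{FL1}. Assume that
\begin{equation}\label{eq:data}
2\le p\le4,\quad s>1+\frac dp,\quad 1\le r\le\infty,\qquad
\vr_0,u_0\in B^s_{p,r},\quad \dv u_0=0,\quad 0<\rho_*\le\rho_0\le\rho^*.
\end{equation}
By \cite[Theorem 2.1]{FL1}, System \eqref{eq:sys} has a unique maximal solution on an interval $[0,T^*)$. It satisfies $\rho_*\le\rho\le\rho^*$ and, for every $T<T^*$, in the Chemin--Lerner notation,
$$\vr\in\widetilde L^\infty_T(B^s_{p,r})\cap\widetilde L^1_T(B^{s+2}_{p,r}),\qquad u\in\widetilde L^\infty_T(B^s_{p,r}),\qquad\nabla\pi\in\widetilde L^1_T(B^s_{p,r})\cap L^1_T(L^2).$$
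In particular, $\vr,u\in C([0,T];B^\sigma_{p,1})$ and $\vr\in L^1_T(B^{\sigma+2}_{p,1})$ for all $\sigma<s$. When $p=r=2$ we speak of an \emph{$H^s$ solution}; then $\vr,u\in C([0,T];H^s)$ and $\vr\in L^2_T(H^{s+1})$. By \cite[Theorem 2.4]{FL1}, the solution extends beyond a finite time $T$ if, for some $\sigma>0$,
\begin{equation}\label{eq:FL}
\sup_{t<T}\n{(\nabla\rho,u)}{\infty}+\int_0^T\Bigl(\n{(\nabla^2\rho,\nabla u)}{\infty}^2+\|\nabla\pi\|_{B^{-\sigma}_{p,\infty}\cap L^\infty}\Bigr)dt<\infty .
\end{equation}

Our first theorem replaces \eqref{eq:FL} by a condition on the vorticity alone.

\begin{thm}[Beale--Kato--Majda criterion]\label{th:bkm}
Let $d\ge2$. Assume \eqref{eq:data} and $u_0\in L^2$. If $T^*<\infty$, then
$$\int_0^{T^*}\|\omega(t)\|_{\dot B^0_{\infty,\infty}}\,dt=\infty .$$
In particular, $\omega$ belongs neither to $L^1(0,T^*;L^\infty)$ nor to $L^1(0,T^*;BMO)$.
\end{thm}

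\begin{rem}
For $\rho\equiv1$ this is the criterion of \cite{BKM} in the form given in \cite{KOT}. The hypothesis $u_0\in L^2$ is automatic when $p=2$. It concerns only the initial time: the boundedness of the energy up to $T^*$ has to be proved. We do not treat the endpoint $s=1+d/p$.
\end{rem}

In the plane, no derivative of the solution needs to be controlled.

\begin{thm}[Ladyzhenskaya criterion]\label{th:L4}
Let $d=2$ and consider an $H^s$ solution, $s>2$. If $T^*<\infty$, then
$$\int_0^{T^*}\!\!\int_{\R^2}|v|^4\,dx\,dt=\infty .$$
More generally, $v\notin L^m(0,T^*;L^q)$ whenever $4\le q\le\infty$ and $2/m+2/q=1$.
\end{thm}

Thus a planar singularity with bounded velocity is impossible, however small the conductivity is. Both criteria are invariant under the scaling $(\rho,v)\mapsto(\rho,\ell v)(\ell^2t,\ell x)$ of the equations.

Since $\dot W^{1,4/3}(\R^2)$ embeds in $L^4$, one may hope for a local theory at that level of regularity. This is our last result.

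\begin{thm}[Lifespan and non-Lipschitz solutions]\label{th:rough}
Let $d=2$ and $M>0$. There are $T>0$ and $C>0$, depending only on $M,\kappa,\rho_*,\rho^*$, with the following properties. Suppose that
$$\rho_*\le\rho_0\le\rho^*,\qquad u_0\in L^4,\qquad\dv u_0=0,\qquad\|\vr_0\|_{H^2}+\n{\omega_0}{4/3}\le M .$$
\begin{enumerate}
\item[(i)] If $\vr_0,u_0\in H^s$ with $s>2$, then $T^*>T$, and on $[0,T]$
\begin{equation}\label{eq:rough}
\|\vr\|_{H^2}+\n{\pa_t\rho}{2}+\n u4+\n{\nabla u}{4/3}\le C .
\end{equation}
\item[(ii)] In general, \eqref{eq:ZM} has a distributional solution on $[0,T]$ with these data which satisfies \eqref{eq:rough}.
\item[(iii)] If moreover $u_0\in L^2$, $\omega_0\in L^\infty$ and $\vr_0\in W^{3,4}$, then \eqref{eq:sys} has exactly one solution on $[0,T]$ such that $\rho_*\le\rho\le\rho^*$ and
\begin{equation}\label{eq:yud}
\vr\in L^\infty_T(H^2\cap W^{1,\infty})\cap L^2_T(W^{2,\infty}),\quad u\in L^\infty_T(L^2),\quad\omega\in L^\infty_T(L^2\cap L^\infty),\quad\nabla\pi\in L^2_T(L^2).
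\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
The time $T$ does not depend on the Lipschitz norm of the data, nor even on $\n{u_0}{\infty}$. The exponent $4/3$ arises because the right-hand side of \eqref{eq:zeta} behaves like $|u|^3|\nabla\rho|$. We do not claim that it is optimal.
\end{rem}

\medbreak
Below, $A\lesssim B$ means $A\le CB$. Unless more is said, constants depend only on $d,\kappa,\rho_*,\rho^*$ and on the exponents involved. We write $[f]_\alpha$ for the H\"older seminorm of exponent $\alpha\in(0,1]$, $\kappa_*$ for the minimum of $\kappa$ on $[\rho_*,\rho^*]$, and
$$\Omega=\|\omega\|_{\dot B^0_{\infty,\infty}},\qquad V=|u|+|\nabla\rho|,\qquad\cD=|\nabla^2\rho|+|\nabla\rho|^2 .$$

\section{Tools}\label{s:tools}

\subsection{Elementary identities}

We have $|v|\lesssim V$ and $|h|\lesssim V\cD$. Since $\rho$ is bounded, the Gagliardo--Nirenberg and Calder\'on--Zygmund inequalities give, for $1<q<\infty$,
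\begin{equation}\label{eq:GN}
\n\cD q\lesssim\n{\Delta f}q\qquad\text{for each of } f=\rho,\ a,\ b .
\end{equation}
The norms $\n{\vr(t)}q$ are non-increasing. If $u_0\in L^2$, then $\pa_tu\in L^1_{loc}([0,T^*);L^2)$, because $v\cdot\nabla u$ and $h$ are products of $L^4$ functions. Testing the momentum equation with $\rho u$ gives
\begin{equation}\label{eq:energy}
\ddt\int\rho|u|^2=2\int\rho\,h\cdot u\lesssim\int|u|\,V\cD .
\end{equation}
Because $\dv u=0$, we have $\dv(\nabla b\cdot\nabla u)=\dv(u\cdot\nabla\nabla b-u\Delta b)$. Hence
\begin{equation}\label{eq:pi}
\dv(\lambda\nabla\pi)=\dv(H-u\cdot\nabla u),\qquad H:=h-u\cdot\nabla\nabla b+u\Delta b,\qquad|H|\lesssim V\cD .
\end{equation}

\subsection{Littlewood--Paley estimates for the density}

We use the notation of \cite[Chapter 2]{BCD}: dyadic blocks $\Delta_j$ ($j\ge-1$), cut-offs $S_j=\sum_{k<j}\Delta_k$, and Bony's decomposition $fg=T_fg+T'_gf$, where $T'_gf=\sum_kS_{k+2}g\,\Delta_kf$. The following facts are classical. For $\sigma>0$, $0<\gamma<\gamma'$ and smooth $F$ with $F(1)=0$,
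\begin{gather*}
\|fg\|_{B^\sigma_{q,r}}\lesssim\n f\infty\|g\|_{B^\sigma_{q,r}}+\n g\infty\|f\|_{B^\sigma_{q,r}},\qquad
\|fg\|_{B^\gamma_{q,r}}\lesssim\|f\|_{C^{\gamma'}}\|g\|_{B^\gamma_{q,r}},\\
\|F(\rho)\|_{B^\sigma_{q,r}}\lesssim\|\vr\|_{B^\sigma_{q,r}},\qquad\n{[f,\Delta_j]g}q\lesssim2^{-j}\n{\nabla f}\infty\n gq .
\end{gather*}

Fix $2\le q<\infty$, and set $\vr_j=\Delta_j\vr$ and $c_j=\n{\vr_j}q$. As in \cite[Section 4.1]{FL1},
$$\pa_t\vr_j+u\cdot\nabla\vr_j-\dv(\kappa\nabla\vr_j)=R^1_j-R^2_j,\qquad R^1_j=[u,\Delta_j]\cdot\nabla\vr,\quad R_j^2=\dv[\kappa,\Delta_j]\nabla\vr .$$
For $j\ge0$ one has $\int|\nabla\vr_j|^2|\vr_j|^{q-2}\ge c\,4^jc_j^q$; see \cite[Appendix B]{D}. Therefore
\begin{equation}\label{eq:dyadic}
c_j'+c\,4^jc_j\le\n{R^1_j}q+\n{R^2_j}q+C\,\mathbf 1_{j=-1}\,c_{-1}.
\end{equation}

\begin{lemma}\label{l:comm}
Let $u^\flat_j=S_{\max(j-3,0)}u$. Then
\begin{equation}\label{eq:R1}
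\n{R^1_j}q\lesssim\n{\nabla u_j^\flat}\infty\sum_{|l-j|\le5}c_l+\min\Bigl\{\Omega\sum_l2^{-|l-j|}c_l\,,\ \n{\nabla\rho}\infty\sum_{k\ge j-3}\n{\Delta_ku}q\Bigr\}.
\end{equation}
For $0<\alpha\le1$ and $\sigma>1$, locally uniformly in $\sigma$,
\begin{equation}\label{eq:R2}
\Bigl\|\bigl(2^{j(\sigma-2+\alpha)}\n{R^2_j}q\bigr)_j\Bigr\|_{\ell^r}\lesssim[\rho]_\alpha\|\vr\|_{B^\sigma_{q,r}} .
\end{equation}
\end{lemma}

\begin{proof}
Only the blocks $\vr_l$ with $|l-j|\le5$ contribute to $[u_j^\flat,\Delta_j]\cdot\nabla\vr$. This gives the first term in \eqref{eq:R1}. Let $u^\sharp=u-u_j^\flat$. The second bound in the minimum follows by estimating $u^\sharp$ in $L^q$ and $\nabla\vr$ in $L^\infty$. For the first, we use $\n{\Delta_ku}\infty\lesssim2^{-k}\Omega$ for $k\ge0$. The term $u^\sharp\cdot\nabla\vr_j$ is then bounded by $C\Omega c_j$, and for $l\le j+5$ the term $\Delta_j(u^\sharp\cdot\nabla\vr_l)$ is bounded by $C\Omega2^{l-j}c_l$. For $l>j+5$ the latter equals $\sum_{|k-l|\le2}\Delta_j\dv(\Delta_ku\,\vr_l)$, which is bounded by $C\Omega2^{j-l}c_l$.

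For \eqref{eq:R2}, set $\tilde\kappa=\kappa-\kappa(1)$ and write
$$[\kappa,\Delta_j]\nabla\vr=\sum_{|k-j|\le4}[S_{k-1}\tilde\kappa,\Delta_j]\nabla\vr_k+\sum_{k\ge j-2}S_{k+2}\nabla\vr_j\,\Delta_k\tilde\kappa-\sum_{k\ge j-4}\Delta_j(S_{k+2}\nabla\vr\,\Delta_k\tilde\kappa).$$
We apply Bernstein's inequality and the bound $\n{\nabla S_kf}\infty\lesssim2^{k(1-\alpha)}[f]_\alpha$ to each term. This yields
$$\n{R^2_j}q\lesssim[\rho]_\alpha\,2^{j(1-\alpha)}\sum_{k\ge j-4}2^k\bigl(c_k+\n{\Delta_k\tilde\kappa}q\bigr).$$
Since $\sigma>1$, Young's inequality for series and the composition estimate give \eqref{eq:R2}.
\end{proof}

\begin{coroll}\label{c:smooth}
Let $\sigma>0$, and write $\|\cdot\|_\sigma$ for the norm of $B^\sigma_{q,2}$. Suppose that on $I=[t_0,t_1]$ the fields $\nabla u$ and $\nabla\rho$ are bounded, $u\in L^2(I;B^\sigma_{q,2})$, $\vr\in L^2(I;B^{\sigma+1}_{q,2})$ and $\vr(t_0)\in B^{\sigma+1}_{q,2}$. Then $\vr\in L^\infty(I;B^{\sigma+1}_{q,2})\cap L^2(I;B^{\sigma+2}_{q,2})$, and
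\begin{equation}\label{eq:rhohigh}
\ddt\|\vr\|_{\sigma+1}^2+c\|\vr\|_{\sigma+2}^2\lesssim\bigl(1+\n{\nabla u}\infty+\n{\nabla\rho}\infty^2\bigr)\bigl(\|\vr\|^2_{\sigma+1}+\|u\|_\sigma^2\bigr).
\end{equation}
\end{coroll}

\begin{proof}
Use the second bound in \eqref{eq:R1}, and \eqref{eq:R2} with $\alpha=1$. The right-hand side of \eqref{eq:dyadic} is then at most
$$Cd_j\Bigl(2^{-j(\sigma+1)}(1+\n{\nabla u}\infty)\|\vr\|_{\sigma+1}+2^{-j\sigma}\n{\nabla\rho}\infty(\|u\|_\sigma+\|\vr\|_{\sigma+1})\Bigr),\qquad\sum_jd_j^2\le1 .$$
Multiply by $4^{j(\sigma+1)}c_j$, absorb the second term in each block by Young's inequality, and sum over $j$. The right-hand side of \eqref{eq:rhohigh} is integrable by assumption.
\end{proof}

\subsection{Elliptic and parabolic estimates}

\begin{lemma}\label{l:ell}
Let $M^{-1}\le\mu\le M$ and $[\mu]_{1/2}\le M$. Suppose that $\dv(\mu\nabla\phi)=\dv F$, with $\nabla\phi,F\in L^2$. The following bounds hold with constants depending on $M$.
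\begin{enumerate}
\item[(i)] For $2\le q<\infty$ and $0<\gamma<1/2$,
$$\|\nabla\phi\|_{L^2\cap L^q}\lesssim\|F\|_{L^2\cap L^q},\qquad\|\nabla\phi\|_{B^\gamma_{q,2}}\lesssim\|F\|_{L^2\cap B^\gamma_{q,2}} .$$
\item[(ii)] If $d=2$ and $\n{\mu-1}4\le M$, then $\n{\nabla\phi}4\lesssim\n{\dv F}{4/3}$. Moreover, $\n\phi4\lesssim\n F{4/3}$ after adding a suitable constant to $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $L^2$ bound is the energy estimate. On concentric balls of radii $1$ and $2$ we have the classical interior estimate
$$\|\nabla\phi\|_{L^q(B_1)}\lesssim\|F\|_{L^q(B_2)}+\inf_{c\in\R}\|\phi-c\|_{L^2(B_2)} .$$
Summing over a lattice of balls gives the $L^q$ bound, by Poincar\'e's inequality. It also gives $\n{\nabla\phi}q\lesssim\n Fq+\n\phi q$. Apply the latter to the difference $\delta_y\phi=\phi(\cdot+y)-\phi$, for $|y|\le1$. We get
$$\n{\delta_y\nabla\phi}q\lesssim\n{\delta_yF}q+|y|^{1/2}\n{\nabla\phi}q ,$$
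and the Besov bound follows from the characterization by differences.

(ii) Let $\nabla\phi_0=\nabla\Delta^{-1}\dv F\in L^2$. By the Hardy--Littlewood--Sobolev inequality, $\n{\nabla\phi_0}4\lesssim\n{\dv F}{4/3}$. Next, $\dv(\mu\nabla(\phi-\phi_0))=\dv((1-\mu)\nabla\phi_0)$, and $\|(1-\mu)\nabla\phi_0\|_{L^2\cap L^4}\lesssim\n{\nabla\phi_0}4$. So the first bound follows from (i). For the second, let $f\in C_c^\infty$ have mean zero, and solve $\dv(\mu\nabla\psi)=f$ with $\nabla\psi\in L^2$. Then $|\int\phi f|=|\int F\cdot\nabla\psi|\lesssim\n F{4/3}\n f{4/3}$, and we conclude by duality.
\end{proof}

In Section \ref{s:2d} we use maximal regularity in mixed norms \cite{Kr,DK}, in the following form.

\begin{lemma}\label{l:mr}
Let $1<m,q<\infty$ and $T<\infty$. Assume that $M^{-1}\le\mu(t,x)\le M$ and $\sup_t[\mu(t)]_{1/2}\le M$. If $f\in L^2_T(H^1)$ solves $\pa_tf-\dv(\mu\nabla f)=\dv G$, then
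$$\|f\|_{L^m_T(W^{1,q})}\le C\bigl(\|f(0)\|_{W^{1,q}}+\|G\|_{L^m_T(L^q)}\bigr).$$
Here $C$ depends only on $d,m,q,M$ and an upper bound for $T$. If $m<2$, the norm $\|f(0)\|_{W^{1,q}}$ may be replaced by $\n{f(0)}q$.
\end{lemma}

The cited theorems treat $f(0)=0$. The general case follows by subtracting $e^{t\Delta}f(0)$.

The last tool is a version of Nash's theorem \cite{N} at a single scale, for drifts in $L^1_t(L^\infty)$. The special role of this class was studied by Albritton and Dong \cite{AD} for constant diffusion. We need measurable diffusion coefficients, and we give a proof in the appendix.

\begin{lemma}\label{l:nash}
For $\nu\in(0,1)$ there are $K\ge2$ and $\theta\in(0,1)$, depending only on $d$ and $\nu$, with the following property. Let $0<\tau\le1$. Let $A(t,x)$ be symmetric and measurable, with $\nu\le A\le\nu^{-1}$. Let $B(t,x)$ be bounded and divergence-free, with $\int_0^\tau\n B\infty\,dt\le\nu^{-1}$. Let $w$ be a bounded continuous weak solution, with bounded gradient, of
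$$\pa_tw+B\cdot\nabla w=\dv(A\nabla w)\qquad\text{on }[0,\tau]\times\R^d .$$
Then, for $0<\alpha\le1/2$ and $|x-y|\le1$,
$$|w(\tau,x)-w(\tau,y)|\le K^\alpha[w(0)]_\alpha .$$
If $\tau=1$, the right-hand side may be multiplied by $\theta$.
\end{lemma}

\section{Proof of the Beale--Kato--Majda criterion}\label{s:bkm}

Suppose that $T:=T^*<\infty$ and that $W:=1+\Omega$ belongs to $L^1(0,T)$. We shall verify \eqref{eq:FL}, which is a contradiction. For $t_0<T'<T$ set
$$\eps=\int_{t_0}^TW\,dt,\qquad Y=e+\sup_{[t_0,T']}\n u2 .$$
In Steps 1--3 the constants $C,K,N,N_1$ do not depend on $t_0$ or $T'$. The constant $C_0$ may depend on $t_0$, on $T$ and on the solution up to time $t_0$, but not on $T'$.

The homogeneous blocks satisfy $\n{\dot\Delta_k\nabla u}\infty\lesssim\min(\Omega,2^{k(1+d/2)}Y)$ for $k\in\mathbb Z$. Hence, on $[t_0,T']$ and for $j\ge0$,
\begin{equation}\label{eq:LL}
\n{\nabla S_ju}\infty\lesssim W(j+\log Y),\qquad\n{u-S_ju}\infty\lesssim2^{-j}W,\qquad\n u\infty\lesssim Y^{\frac2{d+2}}W^{\frac d{d+2}} .
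\end{equation}
We do not yet know that $Y$ stays bounded. For this reason we estimate the density by a small power of $Y$.

\subsection{Step 1 -- H\"older continuity of the density}

\begin{prop}\label{p:holder}
There are $\alpha\in(0,1/4]$ and $C$ such that, for $\eps$ small enough,
$$\sup_{[t_0,T']}[\rho]_\alpha\le C_0Y^{C\eps}.$$
\end{prop}

\begin{proof}
Fix $t\in(t_0,T']$ and two points $x,y$ at distance $\ell\in(2^{-j-1},2^{-j}]$, with $j\ge0$. Put $L=j+\log Y$. Let $t'$ be the smallest time such that
$$t'\ge t_0,\qquad t-t'\le4^{-j},\qquad L\int_{t'}^tW\le1 .$$
At least one of these three inequalities is an equality.

Let $\psi$ be the flow of $S_ju$ which equals the identity at time $t$. It preserves volume, and by \eqref{eq:LL} the matrices $(D\psi)^{\pm1}$ are bounded by $C$ on $[t',t]$. The function $\rho\circ\psi$ solves an equation as in Lemma \ref{l:nash}, with
$$A=(\kappa\circ\psi)\,(D\psi)^{-1}(D\psi)^{-T},\qquad B=(D\psi)^{-1}\,(u-S_ju)\circ\psi .$$
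The field $B$ is divergence-free by Piola's identity, and $\int_{t'}^t\n B\infty\le C2^{-j}$. We rescale space by $2^{-j}$ and time by $4^{-j}$, and apply the lemma. After enlarging $K$, we obtain for every $\beta\in(0,1/2]$
\begin{equation}\label{eq:onestep}
|\rho(t,x)-\rho(t,y)|\le(K\ell)^\beta[\rho(t')]_\beta ,
\end{equation}
with an extra factor $\theta$ if $t-t'=4^{-j}$.

Let $\theta_1=(1+\theta)/2$. Choose $\alpha_0\in(0,1/2]$ with $\theta K^{\alpha_0}\le\theta_1$, and then $N$ with $(K2^{-N})^{\alpha_0}\le\theta_1$. Assume that $N\eps\le1/2$, and define
$$\alpha(t)=\alpha_0\Bigl(1-N\int_{t_0}^tW\Bigr),\qquad\mathcal H(t)=Y^{\alpha(t)-\alpha_0}[\rho(t)]_{\alpha(t)},\qquad\mathcal H^*=\sup_{[t_0,T']}\mathcal H<\infty .$$
Taking $\beta=\alpha(t')$ in \eqref{eq:onestep} gives
$$J:=Y^{\alpha(t)-\alpha_0}\,\frac{|\rho(t,x)-\rho(t,y)|}{\ell^{\alpha(t)}}\le K^{\alpha_0}(\ell/Y)^{\alpha(t')-\alpha(t)}\,\mathcal H(t').$$
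There are three cases.
\begin{itemize}
\item If $t'=t_0$, then $J\le K^{\alpha_0}[\rho(t_0)]_{\alpha_0}$.
\item If $t-t'=4^{-j}$, the extra factor $\theta$ gives $J\le\theta_1\mathcal H^*$.
\item If $L\int_{t'}^tW=1$, then $\alpha(t')-\alpha(t)=\alpha_0N/L$. Since $\ell/Y\le2^{-L}$, we again get $J\le\theta_1\mathcal H^*$.
\end{itemize}
For points at distance $\ell>1$ we simply have $J\le\rho^*$. Thus $\mathcal H^*\le\max(\theta_1\mathcal H^*,C_0)$, and so $\mathcal H^*\le C_0$. Since $\alpha(t)\ge\alpha_0/2$ and $\alpha_0-\alpha(t)\le\alpha_0N\eps$, the claim follows with $\alpha=\alpha_0/2$.
\end{proof}

\subsection{Step 2 -- Almost optimal regularity of the density}

We use a regularity index that decreases in time, an idea due to Bahouri and Chemin \cite{BC}.

\begin{prop}\label{p:loss}
Let $4\le q<\infty$ and $0<\delta\le1/4$. If $\eps$ is small enough, depending on $q$ and $\delta$, then
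\begin{equation}\label{eq:loss}
\|\vr\|_{L^m(t_0,T';B^{1-\delta+2/m}_{q,1})}\le C_0Y^{C\eps}\qquad\text{for all }1\le m\le\infty .
\end{equation}
\end{prop}

\begin{proof}
Let $\varsigma(t)=N_1\int_{t_0}^tW$ and $\sigma(t)=1-\delta/2-\varsigma(t)$. The constant $N_1$ is chosen below, and we require $N_1\eps\le\delta/2$. Set
$$F(t)=\sum_je_j(t)c_j(t)=(4Y)^{-\varsigma}\|\vr\|_{B^{\sigma(t)}_{q,1}},\qquad e_j=(2^{j+2}Y)^{-\varsigma}\,2^{j(1-\delta/2)} .$$
All the sums below converge, by the local regularity of the solution. We have
$$e_j'=-N_1W\bigl((j+2)\log2+\log Y\bigr)e_j .$$
Since $0\le\sigma(t)\le1-\delta/2$, the first bound in \eqref{eq:R1} and \eqref{eq:LL} give
$$\sum_je_j\n{R_j^1}q\le CW\sum_j(j+2+\log Y)\,e_jc_j ,$$
with $C$ independent of $N_1$. For $N_1$ large, this is absorbed by $\sum_je_j'c_j$.

Let $P=1+\sup_{[t_0,T']}[\rho]_\alpha$. From \eqref{eq:dyadic} and \eqref{eq:R2} we obtain
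$$F'+c\,(4Y)^{-\varsigma}\|\vr\|_{B^{\sigma+2}_{q,1}}\le C\,(4Y)^{-\varsigma}P\,\|\vr\|_{B^{\sigma+2-\alpha}_{q,1}} .$$
Split the last norm at the frequency $2^j\sim(C'P)^{1/\alpha}$, with $C'$ large. The high frequencies are absorbed by the left-hand side, and the low ones contribute at most $CP^{3/\alpha}\n{\vr_0}q$. We integrate in time and use Proposition \ref{p:holder}, together with $\sigma\ge1-\delta$ and $\varsigma\le N_1\eps$. This proves \eqref{eq:loss} for $m=\infty$ and $m=1$. The other cases follow by interpolation.
\end{proof}

\subsection{Step 3 -- The kinetic energy is bounded}

Take $q=4$ and $\delta=1/(d+2)$. By \eqref{eq:loss} and \eqref{eq:GN}, on $[t_0,T']$,
$$\|\nabla\rho\|_{L^{2/\delta}(L^4)}+\|\cD\|_{L^{2/(1+\delta)}(L^4)}\le C_0Y^{C\eps}.$$
Let $\eta=d/(2d+4)$. From \eqref{eq:energy} and the last bound in \eqref{eq:LL},
$$\ddt\int\rho|u|^2\lesssim\n u2^{3/2}\n u\infty^{1/2}\n\cD4+\n u2\n{\nabla\rho}4\n\cD4\lesssim Y^{2-\eta}W^\eta\n\cD4+Y\n{\nabla\rho}4\n\cD4 .$$
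We have $\eta+(1+\delta)/2<1$ and $\delta/2+(1+\delta)/2<1$. H\"older's inequality in time therefore gives
$$Y^2\le C_0\bigl(1+Y^{2-\eta+C\eps}+Y^{1+C\eps}\bigr).$$
Choose $t_0$ so close to $T$ that $C\eps<\eta$. Then $Y$ is bounded independently of $T'$, that is, $u\in L^\infty(0,T;L^2)$.

We may now apply Proposition \ref{p:loss} for any $q$ and $\delta$, choosing $t_0$ accordingly. By Besov embeddings and \eqref{eq:LL},
\begin{equation}\label{eq:known}
\vr\in L^m(0,T;C^\sigma)\quad\text{for }1\le m\le\infty,\ \sigma<1+\tfrac2m,\qquad\quad u\in L^{\frac{d+2}d}(0,T;L^\infty).
\end{equation}
Also $\n{\nabla\rho}4\n\cD4\in L^{4/3}(0,T)$, since $\delta/2+(1+\delta)/2\le3/4$.

\subsection{Step 4 -- Propagation of H\"older regularity of the vorticity}

From now on constants may depend on the bounds just obtained. Fix $\gamma$ and $q\ge4$ with
$$\frac dq<\gamma<\min\Bigl(\frac1{d+2},\,s-1-\frac dp\Bigr),$$
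and let $\|\cdot\|_\sigma$ denote the norm of $B^\sigma_{q,2}$. Define
$$X^2=1+\|\omega\|_\gamma^2+\|\vr\|_{2+\gamma}^2,\qquad\Lambda=1+\|\vr\|_{C^{1+2\gamma}},\qquad\Gamma=\Lambda+\n u\infty+\n\cD\infty+\n{\nabla\rho}4\n\cD4 .$$
By Step 3, $\Lambda\in L^{d+2}(0,T)$ and $\Gamma\in L^{(d+2)/(d+1)}(0,T)$. Hence $\Lambda\Gamma\in L^1(0,T)$. The energy bound gives $\|u\|_{1+\gamma}+\|v\|_{1+\gamma}\lesssim X$.

Choose $t_0$ with $\vr(t_0)\in B^{2+\gamma}_{q,2}$; almost every time has this property. Corollary \ref{c:smooth} shows that $X$ is locally bounded on $[t_0,T)$, and that
\begin{equation}\label{eq:X1}
\ddt\|\vr\|^2_{2+\gamma}+c\|\vr\|^2_{3+\gamma}\lesssim(\n{\nabla u}\infty+\Lambda^2)X^2 .
\end{equation}

We next estimate the pressure. First,
$$\|u\cdot\nabla u\|_\gamma\lesssim\|u\otimes u\|_{1+\gamma}\lesssim\n u\infty X,\qquad\n{u\cdot\nabla u}2\le\n u2\n{\nabla u}\infty\lesssim X .$$
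Each term of $H$ is the product of $u$, $\nabla a$ or $\nabla b$ with a second derivative of $a$ or $b$, possibly multiplied by $\lambda$. Since $\lambda\in L^\infty(0,T;C^{1/2})$, the product estimates give $\|H\|_\gamma\lesssim\Gamma X$. Moreover, $\n H2\lesssim\n u2\n\cD\infty+\n{\nabla\rho}4\n\cD4\lesssim\Gamma$. By \eqref{eq:pi} and Lemma \ref{l:ell}(i),
\begin{equation}\label{eq:piX}
\n{\nabla\pi}2+\|\nabla\pi\|_\gamma\lesssim\Gamma X .
\end{equation}
Finally, $\Pi=\pi+\pa_ta$ and $\pa_ta=\kappa\Delta a-u\cdot\nabla a$. The product estimates thus yield
$$\|\nabla\Pi\|_\gamma\lesssim\|\vr\|_{3+\gamma}+\Gamma X .$$

Taking the curl of $D_tv=-\lambda\nabla\Pi$ gives
$$D_t\omega_{ij}=\pa_jv\cdot\nabla v_i-\pa_iv\cdot\nabla v_j+\pa_j\lambda\,\pa_i\Pi-\pa_i\lambda\,\pa_j\Pi .$$
The right-hand side is bounded in $B^\gamma_{q,2}$ by $C\n{\nabla v}\infty X+C\Lambda\|\nabla\Pi\|_\gamma$. As $0<\gamma<1$, the transport commutator is bounded by $C\n{\nabla v}\infty\|\omega\|_\gamma$; see \cite[Lemma 2.100]{BCD}. Since $\n{\nabla v}\infty\lesssim\n{\nabla u}\infty+\Gamma$, we arrive at
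$$\ddt\|\omega\|_\gamma^2\lesssim(\n{\nabla u}\infty+\Lambda\Gamma)X^2+\Lambda X\|\vr\|_{3+\gamma}.$$
We add \eqref{eq:X1} and absorb the last term. By \eqref{eq:LL} and the condition $\gamma>d/q$, we have $\n{\nabla u}\infty\lesssim W\log(e+X)$. Therefore
$$\ddt X^2\lesssim\bigl(W\log(e+X)+\Lambda\Gamma\bigr)X^2 .$$
Gronwall's lemma, applied to $\log(e+X)$, shows that $X$ is bounded on $[t_0,T)$.

It follows that $u$, $\nabla u$, $\nabla\rho$ and $\nabla^2\rho$ are bounded on $[t_0,T)$. By \eqref{eq:piX}, $\nabla\pi\in L^1(t_0,T;L^2\cap L^\infty)$, and $L^2\cap L^\infty\subset L^p\subset B^{-\sigma}_{p,\infty}$. Hence \eqref{eq:FL} holds, and Theorem \ref{th:bkm} is proved. \qed

\section{Proof of Theorems \ref{th:L4} and \ref{th:rough}}\label{s:2d}

In this section $d=2$ and $x\wedge y=x_1y_2-x_2y_1$. Until the proof of Theorem \ref{th:rough}(ii) we work with an $H^s$ solution, $s>2$. We set $z=\pa_t\rho=\Delta a-u\cdot\nabla\rho$.

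\subsection{The modified vorticity and the time derivative of the density}

We first prove \eqref{eq:zeta}. The equations give
$$D_t\omega+\omega\dv v=-\nabla\lambda\wedge\nabla\Pi,\qquad D_t\lambda=\lambda\dv v,\qquad D_tv=-\lambda\nabla\Pi .$$
Hence $D_t(\lambda\omega)=\nabla\lambda\wedge D_tv$. Since $\zeta=\lambda\omega-\nabla\lambda\wedge v$, identity \eqref{eq:zeta} follows. Expanding $D_t\nabla\lambda$, we obtain
\begin{equation}\label{eq:zetab}
|D_t\zeta|\lesssim V\bigl(|\nabla z|+|z||\nabla\rho|\bigr)+V^2\cD .
\end{equation}
The flow of $v$ preserves the measure $\rho\,dx$. Therefore, for $1\le q\le\infty$ and $t_1<t$,
\begin{equation}\label{eq:zetaq}
\n{\zeta(t)}q\lesssim\n{\zeta(t_1)}q+\int_{t_1}^t\n{D_t\zeta}q .
\end{equation}

The task is to bound $\nabla z$ without using $\nabla u$. We begin with the gradient of the density.

\begin{lemma}\label{l:W1q}
Suppose that $\|u\|_{L^4_T(L^4)}+\|\vr_0\|_{H^2}\le M$. Then $\|\vr\|_{L^\infty_T(W^{1,q})}\le C(M,q)$ for $2\le q<\infty$.
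\end{lemma}

\begin{proof}
Both pairs $(f,w)=(a,u)$ and $(f,w)=(b,v)$ satisfy $\pa_tf+w\cdot\nabla f=\kappa\Delta f$. Test with $-\Delta f$, and use the Gagliardo--Nirenberg and Young inequalities. For $2/m+2/q=1$ and $q>2$ this gives
\begin{equation}\label{eq:H1}
\ddt\n{\nabla f}2^2+\kappa_*\n{\Delta f}2^2\lesssim\n wq^m\n{\nabla f}2^2 .
\end{equation}
With $f=a$ and $q=m=4$, we find that $\nabla\rho$ is bounded in $L^\infty_T(L^2)\cap L^2_T(H^1)$. Thus $V$ is bounded in $L^4_T(L^4)$. Next,
\begin{equation}\label{eq:grad}
\pa_t\pa_i\rho-\dv(\kappa\nabla\pa_i\rho)=\dv(\kappa'\pa_i\rho\,\nabla\rho)-\pa_i(u\cdot\nabla\rho).
\end{equation}
Test with $|\nabla\rho|^{q-2}\pa_i\rho$, sum over $i$, and put $\phi=|\nabla\rho|^{q/2}$. We get
$$\ddt\n\phi2^2+c\n{\nabla\phi}2^2\lesssim\int V^2\phi^2\lesssim\n V4^2\n\phi2\n{\nabla\phi}2 .$$
Young's inequality and Gronwall's lemma finish the proof.
\end{proof}

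Under the hypothesis of this lemma, $\rho$ is bounded in $L^\infty_T(C^{1/2})$. So Lemmas \ref{l:ell} and \ref{l:mr} apply to $\rho$, $\lambda$ and $\kappa$, with constants depending on $M$ (and on $T$ in the second case).

\begin{lemma}\label{l:z}
Under the hypothesis of Lemma \ref{l:W1q}, we have
\begin{equation}\label{eq:z}
\pa_tz-\dv(\kappa\nabla z)=\dv G+g ,
\end{equation}
where, with constants depending on $M$,
\begin{align}
\n Gq&\lesssim\n{Vz}q+\n{\nabla\rho}\infty\n V{2q}^2+\n{\nabla\rho}{\frac{4q}{4-q}}\,\n V4\bigl(\n V4+\n\cD2\bigr)\qquad(q=2,4),\label{eq:G}\\
\n g{4/3}&\lesssim\n V4^2\n\cD4+\n V4\bigl(\n V4+\n\cD2\bigr)\n\cD2 .\label{eq:g}
\end{align}
\end{lemma}

\begin{proof}
Differentiating the density equation in time gives
\begin{equation}\label{eq:z0}
\pa_tz-\dv(\kappa\nabla z)=\dv(z\nabla\kappa-zu)-\pa_tu\cdot\nabla\rho .
\end{equation}
We substitute $\pa_tu=-v\cdot\nabla u-\lambda\nabla\pi+h$, and move the derivatives off $u$ and $\pi$. This gives \eqref{eq:z} with
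\begin{align*}
G&=z(\nabla\kappa-u)+(u\cdot\nabla\rho)\,v+\pi\nabla\log\rho,\\
g&=-\Delta b\;u\cdot\nabla\rho-\sum_{i,j}u_iv_j\,\pa_i\pa_j\rho-\pi\Delta\log\rho-h\cdot\nabla\rho .
\end{align*}
In particular,
$$|G|\lesssim V|z|+(V^2+|\pi|)|\nabla\rho|,\qquad|g|\lesssim(V^2+|\pi|)\,\cD .$$

Let $\pi_0=-\Delta^{-1}\dv\dv(u\otimes u)$, so that $\n{\pi_0}q\lesssim\n u{2q}^2$. Put $\pi_1=\pi-\rho\pi_0$. By \eqref{eq:pi},
$$\dv(\lambda\nabla\pi_1)=\dv(H-\pi_0\nabla\log\rho).$$
We normalize the additive constant in $\pi$ according to Lemma \ref{l:ell}(ii). Then
\begin{equation}\label{eq:pi1}
\n{\pi_1}4\lesssim\n H{4/3}+\n{\pi_0}2\n{\nabla\rho}4\lesssim\n V4\bigl(\n\cD2+\n V4\bigr).
\end{equation}
H\"older's inequality now gives \eqref{eq:G} and \eqref{eq:g}.
\end{proof}

\subsection{Proof of the Ladyzhenskaya criterion}

\begin{prop}\label{p:L4}
Consider an $H^s$ solution on $[0,T)$, with $T<\infty$ and $\vr_0\in H^{s+1}$. Suppose that
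$$\|u\|_{L^4_T(L^4)}+\|\vr_0\|_{H^2\cap W^{3,4}}+\n{u_0}2+\|\omega_0\|_{L^4\cap L^\infty}\le M .$$
Then
$$\|u\|_{L^\infty_T(L^2)}+\|\omega\|_{L^\infty_T(L^4\cap L^\infty)}+\|\nabla\rho\|_{L^\infty_T(L^\infty)}+\|\cD\|_{L^2_T(L^\infty)}\le C(M,T).$$
\end{prop}

\begin{proof}
All constants depend on $M$ and $T$. By Corollary \ref{c:smooth}, $\vr\in L^2_{loc}([0,T);H^{s+2})$. Thus $\nabla\rho$, $z$ and $\nabla z$ belong to $L^2_{loc}([0,T);H^1)$, and Lemma \ref{l:mr} may be applied to them on compact subintervals. Note that $z(0)$ is bounded in $W^{1,4}$.

\smallbreak
\emph{Second derivatives of the density.} The source in \eqref{eq:grad} is the divergence of a field of size $V|\nabla\rho|$. By Lemma \ref{l:W1q}, this field is bounded in $L^4_T(L^2\cap L^3)$. By Lemma \ref{l:mr}, so is $\nabla^2\rho$. We have
$$\n{\nabla\rho}\infty\lesssim\n{\nabla\rho}q^{1-\vartheta}\n{\nabla^2\rho}3^{\vartheta},\qquad\vartheta=\frac6{q+6}.$$
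Taking $q$ large, we see that $\nabla\rho$ is bounded in $L^m_T(L^\infty)$ for all $m<\infty$. Then $V|\nabla\rho|$ is bounded in $L^m_T(L^4)$ for all $m<4$, and so is $\nabla^2\rho$. Consequently
$$\Phi:=(1+\n{\nabla\rho}\infty)^2\bigl(1+\n u4+\|\cD\|_{L^2\cap L^4}\bigr)$$
is bounded in $L^m(0,T)$ for all $m<4$. The right-hand side of \eqref{eq:energy} is at most $C\Phi^3$, so $u$ is bounded in $L^\infty_T(L^2)$.

\smallbreak
\emph{The vorticity in $L^4$.} Let $Z(t)=1+\sup_{[0,t]}\n{\nabla u}4$. We have $\n u\infty^2\lesssim\n u4\n{\nabla u}4$ and $|z|\lesssim\cD+V|\nabla\rho|$. Hence
$$\n V\infty\lesssim(\Phi Z)^{1/2},\qquad(1+\n{\nabla\rho}\infty)\bigl(\n V4+\n z4\bigr)\lesssim\Phi .$$
Using $\n V8^2\le\n V\infty\n V4$ in Lemma \ref{l:z}, we get $\n G4+\n g{4/3}\lesssim\Phi^3Z^{1/2}$. We write $g=\dv\nabla\Delta^{-1}g$, where $\n{\nabla\Delta^{-1}g}4\lesssim\n g{4/3}$. Lemma \ref{l:mr} then gives, for $1<m<\infty$,
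\begin{equation}\label{eq:gradz}
\|\nabla z\|_{L^m(0,t;L^4)}\lesssim\bigl(1+\|\Phi^3\|_{L^m(0,t)}\bigr)Z(t)^{1/2}.
\end{equation}
For $m=5/4$ the first factor is bounded. By \eqref{eq:zetab},
$$\n{D_t\zeta}4\lesssim(\Phi Z)^{1/2}\n{\nabla z}4+\Phi^2Z .$$
Since $\Phi$ is bounded in $L^3(0,T)$, H\"older's inequality gives, for $t_1<t<T$,
$$\int_{t_1}^t\n{D_t\zeta}4\lesssim\Bigl(\|\Phi\|^{1/2}_{L^{5/2}(t_1,t)}+\|\Phi\|^2_{L^2(t_1,t)}\Bigr)Z(t)\lesssim(t-t_1)^{1/30}Z(t).$$
Next, $\n u8^2\lesssim\n u2\n{\nabla u}4$. Therefore $\n{\zeta-\lambda\omega}4\lesssim\n{\nabla\rho}8\n V8\lesssim Z^{1/2}$. Together with \eqref{eq:zetaq} and $\n{\nabla u}4\lesssim\n\omega4$, this yields
$$Z(t)\le CZ(t_1)+CZ(t)^{1/2}+C(t-t_1)^{1/30}Z(t).$$
Iterating over intervals of a fixed small length, we conclude that $Z$ is bounded on $[0,T)$.

\smallbreak
\emph{The vorticity in $L^\infty$.} Now $u$ is bounded in $L^\infty_T(L^2\cap W^{1,4})$, hence in $L^\infty_T(L^\infty)$. Lemma \ref{l:mr}, applied again to \eqref{eq:grad}, bounds $\Phi$ in $L^m(0,T)$ for every finite $m$. The following bounds also hold for every finite $m$.
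\begin{itemize}
\item By \eqref{eq:gradz}, $z$ is bounded in $L^m_T(W^{1,4})$.
\item The same is true of $\Delta a=z+u\cdot\nabla\rho$. Hence $\cD$ is bounded in $L^m_T(L^\infty)$.
\item By \eqref{eq:pi} and Lemma \ref{l:ell}(i), $\nabla\pi$ is bounded in $L^m_T(L^4)$. Hence so is $\pa_tu$.
\end{itemize}
It follows that the right-hand side $\mathcal F$ of \eqref{eq:z0} is bounded in $L^m_T(L^4)$. We apply Lemma \ref{l:mr} with $m=3/2$ to
$$\pa_t\pa_iz-\dv(\kappa\nabla\pa_iz)=\dv(\pa_i\kappa\,\nabla z)+\pa_i\mathcal F .$$
This bounds $\nabla z$ in $L^{3/2}_T(W^{1,4})\subset L^{3/2}_T(L^\infty)$. Since $\pa_t\nabla\rho=\nabla z$, the gradient $\nabla\rho$ is bounded in $L^\infty_T(L^\infty)$. By \eqref{eq:zetab} and \eqref{eq:zetaq}, so is $\zeta$, and hence so is $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:L4}]
Suppose that $T^*<\infty$ and $v\in L^m(0,T^*;L^q)$. We apply \eqref{eq:H1} with $(f,w)=(b,v)$ and use \eqref{eq:GN}. On $(0,T^*)$ this gives $\nabla\rho\in L^\infty(L^2)\cap L^4(L^4)$ and $\cD\in L^2(L^2)$. By \eqref{eq:energy} and interpolation,
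$$\ddt\int\rho|u|^2\lesssim\n v4^4+\n{\nabla\rho}4^4+\n\cD2^2,\qquad\n v4^4\le\n v2^{4-m}\n vq^m .$$
Here $0\le4-m\le2$ and $\n v2\lesssim\n u2+\n{\nabla\rho}2$. Gronwall's lemma bounds the energy, and then $v$ and $u$ belong to $L^4(0,T^*;L^4)$.

By Corollary \ref{c:smooth}, $\vr(t)\in H^{s+2}\subset W^{3,4}$ for almost every $t$. Starting from such a time, Proposition \ref{p:L4} shows that $\omega$ is bounded up to $T^*$. This contradicts Theorem \ref{th:bkm}.
\end{proof}

\subsection{Lifespan and non-Lipschitz solutions}

\begin{proof}[Proof of Theorem \ref{th:rough}(i)]
Let $R\ge1$, to be chosen in terms of $M$. Let $T'<T^*$ be such that $\n u4\le R$ on $[0,T']$ and $R^4T'\le1$. Then $\|u\|_{L^4_{T'}(L^4)}\le1$. So Lemma \ref{l:W1q} bounds $\vr$ in $L^\infty_{T'}(H^1\cap W^{1,4})$ by a constant $C_M$ \emph{independent of $R$}. We write $C_R$ for constants that also depend on $R$.

By \eqref{eq:GN}, the identity $\Delta a=z+u\cdot\nabla\rho$ and the inequality $\n{\nabla\rho}\infty^2\lesssim\n{\nabla\rho}4\n\cD4$, we have
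\begin{equation}\label{eq:Dz}
\n\cD2\le C_R(1+\n z2),\qquad\n\cD4+\n{\nabla\rho}\infty\le C_R(1+\n z4).
\end{equation}
Lemma \ref{l:z} now gives
$$\n G2\le C_R(1+\n z2+\n z4),\qquad\n g{4/3}\le C_R(1+\n z2^2+\n z4).$$
Test \eqref{eq:z} with $z$, and use $\n z4^2\lesssim\n z2\n{\nabla z}2$. We obtain
$$\ddt\n z2^2+\frac{\kappa_*}2\n{\nabla z}2^2\le C_R(1+\n z2^4).$$
Initially $\n{z(0)}2+\n{\zeta(0)}{4/3}\le C_M$. So there is $T_1=T_1(M,R)>0$ such that, if $T'\le T_1$, then $z$ is bounded by $C_M$ in $L^\infty_{T'}(L^2)\cap L^2_{T'}(H^1)$. By \eqref{eq:zetab} and \eqref{eq:Dz},
$$\n{D_t\zeta}{4/3}\lesssim\n V4\bigl(\n{\nabla z}2+\n z4\n{\nabla\rho}4\bigr)+\n V4^2\n\cD4\le C_R(1+\|z\|_{H^1}).$$
Hence $\n\zeta{4/3}\le C_M+C_R\sqrt{T'}$ on $[0,T']$, by \eqref{eq:zetaq}.

To recover $u$ from $\zeta$, write $u=(-\pa_2\phi,\pa_1\phi)$. Since $\rho u=\rho v+\nabla a$, we have $\dv(\rho\nabla\phi)=\rho^2\zeta$. Lemma \ref{l:ell}(ii) gives
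$$\n u4\le C_M\n\zeta{4/3}\le C_M'+C_R\sqrt{T'} .$$
We enlarge $C_M'$ so that it exceeds $1+\n{u_0}4$, and choose $R=3C_M'$. Then we choose $T\le\min(T_1,R^{-4})$ with $C_R\sqrt T\le C_M'$. By continuity, $\n u4\le R$ on $[0,T]\cap[0,T^*)$. Theorem \ref{th:L4} implies that $T^*>T$. Finally, $\n\omega{4/3}\lesssim\n\zeta{4/3}+\n{\nabla\rho}2\n V4$, and \eqref{eq:rough} follows.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\eta_n$ be a non-negative mollifier and let $\dot S_{-n}$ be the homogeneous low-frequency cut-off. Put
$$\vr_0^n=\eta_n*\vr_0,\qquad u_0^n=\eta_n*(u_0-\dot S_{-n}u_0).$$
These data belong to $H^\infty$ and converge in $H^2\times L^4$. They satisfy the hypotheses with $CM$ in place of $M$. After decreasing $T$, the corresponding solutions satisfy \eqref{eq:rough} uniformly on $[0,T]$.

By \eqref{eq:pi1}, the pressures $\pi^n$ and $\Pi^n=\pi^n+\kappa(\rho^n)z^n$ are bounded in $L^\infty_T(L^2+L^4)$. Hence
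$$\pa_tu=-\dv(v\otimes u)+u\Delta b-\nabla(\lambda\pi)+\pi\nabla\lambda+h$$
is bounded in $L^\infty_T(W^{-1,4/3}_{loc})$ along the sequence. By the Aubin--Lions lemma, a subsequence of $(\rho^n,u^n)$ converges in $C([0,T];H^1_{loc}\times L^2_{loc})$. Then $v^n$ converges in $C([0,T];L^2_{loc})$, which suffices to pass to the limit in \eqref{eq:ZM}.
\end{proof}

\begin{proof}[Proof of (iii)]
Proposition \ref{p:L4} applies uniformly to the approximate solutions above. Together with \eqref{eq:rough} and \eqref{eq:pi}, it shows that the limit satisfies \eqref{eq:yud}.

For uniqueness we follow Yudovich's argument \cite{Y}. A solution in the class \eqref{eq:yud} has $u\in L^\infty_T(L^\infty)$ and $\n{\nabla u}q\le Cq$ for $q\ge2$. By Lemma \ref{l:ell}(i), it also has $\pa_tu,\,D_tu\in L^2_T(L^2\cap L^4)$. Take two such solutions with the same data, and write $\delta f=f_1-f_2$. Then
\begin{align*}
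\pa_t\delta a-\kappa_1\Delta\delta a&=-u_1\cdot\nabla\delta a-\delta u\cdot\nabla a_2+\delta\kappa\,\Delta a_2,\\
\rho_1(\pa_t+v_1\cdot\nabla)\delta u+\nabla\delta\pi&=\delta(\rho h)-\delta\rho\,(\pa_t+v_2\cdot\nabla)u_2-\rho_1\,\delta v\cdot\nabla u_2 .
\end{align*}
Set
$$E=\n{\sqrt{\rho_1}\,\delta u}2^2+\|\delta a\|_{H^1}^2,\qquad\chi=1+\n{\cD_1}\infty+\n{\cD_2}\infty+\n{(\pa_t+v_2\cdot\nabla)u_2}4 ,$$
so that $\chi\in L^2(0,T)$. Recall that $\rho$, $\kappa$ and $b$ are smooth functions of $a$. Hence $\n{\delta v}2+\n{\delta\rho}4\lesssim E^{1/2}$, and the right-hand side of the first equation is bounded in $L^2$ by $C\chi E^{1/2}$. Likewise, $\n{\delta(\rho h)}2\lesssim\n{\Delta\delta a}2+\chi E^{1/2}$. Finally, for $q\ge4$,
$$\int|\delta v||\nabla u_2||\delta u|\le\n{\nabla u_2}q\n{\delta v}2\n{\delta u}2^{1-2/q}\n{\delta u}\infty^{2/q}\lesssim qE^{1-1/q}.$$
We test the two equations with $\delta a-\Delta\delta a$ and $\delta u$ respectively, and absorb $\n{\Delta\delta a}2$. This gives $E'\le C\chi^2E+CqE^{1-1/q}$, with $C$ independent of $q$. Hence $E(t)\le C(Ct)^q$. Letting $q\to\infty$ shows that $E=0$ on an interval of fixed length, and we iterate.
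\end{proof}

\appendix
\section{Proof of Lemma \ref{l:nash}}

We follow the moment and entropy method of Nash \cite{N}, with a logarithmic estimate in the manner of Moser \cite{Mo}. The weight $e^{-\langle x\rangle}$, where $\langle x\rangle=(1+|x|^2)^{1/2}$, makes the drift enter only through its $L^1_t(L^\infty)$ norm.

By translation we may assume that the two points lie in the closed unit ball. Put $\tilde A(t)=A(\tau-t)$ and $\tilde B(t)=-B(\tau-t)$ for $t\le\tau$. Extend these by the identity matrix and by $0$ up to $t=1$. Consider solutions of
$$\pa_tf+\tilde B\cdot\nabla f=\dv(\tilde A\nabla f)$$
whose initial value is a smooth probability density supported in $B(0,2)$. They remain probability densities, and by duality $\int w(\tau)f(0)=\int w(0)f(\tau)$. We claim that there are $K\ge2$ and $\theta\in(0,1)$ such that any such solutions $f,f_1,f_2$ satisfy
\begin{equation}\label{eq:claims}
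\sup_{t\le1}\int\langle x\rangle f(t)\le\frac K2,\qquad\n{f_1(1)-f_2(1)}1\le2\theta^2 .
\end{equation}

Let us first deduce the lemma. The positive and negative parts of $(f_1-f_2)(\tau)$ have the same mass $m\le1$. Write them as $m\sigma_1$ and $m\sigma_2$, with $\sigma_1,\sigma_2$ probability measures. By Jensen's inequality,
$$\Bigl|\int w(0)\,(f_1-f_2)(\tau)\Bigr|\le m\,[w(0)]_\alpha\Bigl(\iint|x-y|\,d\sigma_1(x)\,d\sigma_2(y)\Bigr)^\alpha\le m^{1-\alpha}K^\alpha[w(0)]_\alpha .$$
If $\tau=1$, then $m^{1-\alpha}\le m^{1/2}\le\theta$. It remains to let $f_1(0)$ and $f_2(0)$ tend to Dirac masses.

The bounds \eqref{eq:claims} are stable under weak limits. So, by mollification, we may assume in proving them that the coefficients are smooth with bounded derivatives. Then $f$ is smooth, positive for $t>0$, and decays rapidly.

\medbreak
\emph{The moment bound.} Since $\dv\tilde B=0$, the energy estimate and Nash's inequality give $\n{f(t)}2^2\le Ct^{-d/2}$. Set
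$$\mathcal M=\int\langle x\rangle f,\qquad Q=-\int f\log f,\qquad I=\int\frac{|\nabla f|^2}f .$$
Then $Q'\ge\nu I$ and $\mathcal M'\le\n{\tilde B}\infty+CI^{1/2}$. Jensen's inequality gives
$$Q\ge-\log\n f2^2\ge\frac d2\log t-C,\qquad Q\le\mathcal M+\log\int e^{-\langle x\rangle}dx .$$
Integrating by parts in time,
$$\nu\int_0^1t^{1/2}I\,dt\le Q(1)-\frac12\int_0^1t^{-1/2}Q\,dt\le\mathcal M(1)+C .$$
By the Cauchy--Schwarz inequality, $\int_0^1I^{1/2}dt\le C(\mathcal M(1)+C)^{1/2}$. Thus $\sup\mathcal M\le C+C(\mathcal M(1)+C)^{1/2}$, which proves the first claim.

\medbreak
\emph{The overlap bound.} Let $\mu$ be the probability measure proportional to $e^{-\langle x\rangle}dx$. It satisfies a Poincar\'e inequality. By the moment bound, the ball $\mathcal B=B(0,K)$ carries at least half of the mass of $f(t)$. Put $\eta=1/(4|\mathcal B|)$. Then $\mathcal B\cap\{f(t)\ge\eta\}$ carries mass at least $1/4$. In view of the $L^2$ bound,
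\begin{equation}\label{eq:level}
\mu\{f(t)\ge\eta\}\ge c\qquad\text{for }1/2\le t\le1 .
\end{equation}

For $\delta>0$ define
$$\Psi(f)=\log\Bigl(1+\frac\eta{f+\delta}\Bigr),\qquad g=\Psi(f),\qquad\bar g=\int g\,d\mu .$$
One checks that $\Psi\ge0$ and $\Psi''\ge(\Psi')^2$. Hence
$$\pa_tg+\tilde B\cdot\nabla g-\dv(\tilde A\nabla g)\le-\nu|\nabla g|^2 .$$
We integrate against $\mu$, using $\dv\tilde B=0$ and $|\nabla e^{-\langle x\rangle}|\le e^{-\langle x\rangle}$. This gives
$$\bar g'\le\n{\tilde B}\infty\,\bar g+C-\frac\nu2\int|\nabla g|^2d\mu .$$
On the set in \eqref{eq:level} we have $g\le\log2$. So the Poincar\'e inequality gives $\bar g\le\log2+C\|\nabla g\|_{L^2(\mu)}$ for $1/2\le t\le1$. Therefore $y=\bar g\exp(-\int_0^t\n{\tilde B}\infty)$ satisfies $y'\le C-cy^2$ on $[1/2,1]$. This bounds $y(1)$ whatever the value of $y(1/2)$. Thus $\bar g(1)\le C$, uniformly in $\delta$.

On $\{f(1)\le\delta\}$ we have $g\ge\log(\eta/2\delta)$. For a small $\delta$, depending only on $d$ and $\nu$, it follows that $\mu\{f(1)\le\delta\}\le1/4$. Hence $f_1(1)$ and $f_2(1)$ both exceed $\delta$ on a set of $\mu$-measure at least $1/2$. This set has Lebesgue measure at least $c$. Consequently
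$$\n{f_1(1)-f_2(1)}1=2-2\int\min\bigl(f_1(1),f_2(1)\bigr)\le2-2c\delta ,$$
which proves the second claim. \qed

\end{document}
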